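\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[hmargin=3.2cm,foot=0.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Conv}{\mathrm{Conv}}
\newcommand{\ConvO}{\mathrm{Conv}_{(0)}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title[Equivariant Valuations on Convex Functions: An Elementary Proof]{An Elementary Classification of Equivariant Valuations on Convex Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it MSC classification}: 52A41, 26B25, 52B45.}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Hofst\"atter and Knoerr's classification of the continuous, dually epi-translation-invariant, $\SL(n,\RR)$-equivariant or contravariant valuations from the space of finite convex functions to itself. The proof uses neither distributions, nor a homogeneous decomposition, nor the classification of additive endomorphisms. It rests on taking maxima with affine functions and separating two convex bodies by a hyperplane.
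\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal{K}^n$ be the space of convex bodies in $\RR^n$, that is, of non-empty compact convex sets. Two basic operators on this space send a body $K$ to its difference body $\mathrm{D}K=K+(-K)$ and to its projection body $\Pi K$, whose support function records the volumes of the hyperplane projections of $K$. Both are valuations with respect to Minkowski addition, and Ludwig showed that their behavior under linear maps singles them out. Here and below, $n\ge2$.

\begin{theorem}[\cite{Lud02,Lud05}]\label{thm:Ludwig}
Among the continuous, translation-invariant Minkowski valuations $\mathcal{K}^n\to\mathcal{K}^n$, the $\SL(n,\RR)$-equivariant ones are the non-negative multiples of $\mathrm{D}$, and the $\SL(n,\RR)$-contravariant ones are the non-negative multiples of $\Pi$.
\end{theorem}

Hofst\"atter and Knoerr \cite{HK25} found the counterpart of Theorem~\ref{thm:Ludwig} on the space $\Conv(\RR^n,\RR)$ of convex functions $\RR^n\to\RR$, equipped with the topology of epi-convergence. The purpose of this note is to prove their results by elementary means.

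Write $f\vee h$ and $f\wedge h$ for the pointwise maximum and minimum. A map $\Psi$ on $\Conv(\RR^n,\RR)$, whose values are numbers or functions, is a \emph{valuation} if
\[
\Psi(f\vee h)+\Psi(f\wedge h)=\Psi(f)+\Psi(h)
\]
for all $f,h\in\Conv(\RR^n,\RR)$ with $f\wedge h$ convex. It is \emph{dually epi-translation-invariant} if adding an affine function to $f$ does not change $\Psi(f)$. A function-valued $\Psi$ is \emph{$\SL(n,\RR)$-equivariant} if $\Psi(f\circ\eta)=\Psi(f)\circ\eta$, and \emph{$\SL(n,\RR)$-contravariant} if $\Psi(f\circ\eta)=\Psi(f)\circ\eta^{-T}$, for all $f$ and all $\eta\in\SL(n,\RR)$. We call a finite, non-negative Borel measure $\nu$ on $\RR$ \emph{admissible} if its support is compact and
\[
\int_{\RR\setminus\{0\}}|s|^{-1}\,d\nu(s)<\infty,\qquad \int_{\RR\setminus\{0\}}s^{-1}\,d\nu(s)=0.
\]
The first main result describes the analogues of the difference body map.

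\begin{MainTheorem}[\cite{HK25}]\label{thm:A}
The continuous, dually epi-translation-invariant, $\SL(n,\RR)$-equivariant valuations $\Psi:\Conv(\RR^n,\RR)\to\Conv(\RR^n,\RR)$ are exactly the maps
\begin{equation}\label{eq:A}
\Psi(f)[x]=c+\int_{\RR\setminus\{0\}}\frac{f(sx)-f(0)}{s^2}\,d\nu(s),\qquad x\in\RR^n,
\end{equation}
with $c\in\RR$ and $\nu$ admissible.
\end{MainTheorem}

The proof in \cite{HK25} has four ingredients: the homogeneous decomposition of \cite{CLM20,Kno21}, the Goodey--Weil distributions and their supports from \cite{Kno21}, a restriction theorem obtained by analyzing distributions supported in a hyperplane, and the classification of additive endomorphisms from \cite{HK23}. None of these is used here. We keep the plan of \cite{HK25}, which is to show by means of shears that $\Psi(f)[x]$ depends only on the restriction of $f$ to the line $\RR x$. The new point is that this follows directly from the definitions (Theorem~\ref{thm:local}). Passing from $f$ to $f\vee\ell$, with $\ell$ affine, changes $f$ only on a convex set. If this set is bounded and misses $\RR x$, shears move it to infinity, and one application of the valuation identity shows that the change has no effect. What remains is a problem in one variable, where $\nu$ is read off from the second derivative of a single function.

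The same argument settles the contravariant case, in which no analogue of the projection body map appears.

\begin{MainTheorem}[\cite{HK25}]\label{thm:B}
The continuous, dually epi-translation-invariant, $\SL(n,\RR)$-contravariant valuations $\Psi:\Conv(\RR^n,\RR)\to\Conv(\RR^n,\RR)$ are exactly
\begin{itemize}
\item for $n=2$, the maps $\Psi(f)=\Phi(f)\circ\vartheta$, where $\Phi$ has the form \eqref{eq:A} and $\vartheta$ is the rotation by $\pi/2$;
\item for $n\ge3$, the maps $\Psi(f)\equiv c$ with $c\in\RR$.
\end{itemize}
\end{MainTheorem}

We also obtain short proofs of the two complements given in \cite{HK25}. Let $\ConvO(\RR^n)$ be the space of lower semi-continuous convex functions $\RR^n\to(-\infty,\infty]$ that are finite near the origin, again with epi-convergence.

\begin{MainTheorem}[\cite{HK25}]\label{thm:C}
If a continuous, dually epi-translation-invariant valuation $\Psi:\Conv(\RR^n,\RR)\to\ConvO(\RR^n)$ maps $0$ to a finite function, then all its values are finite functions. In particular, Theorems~\ref{thm:A} and~\ref{thm:B} remain true with codomain $\ConvO(\RR^n)$.
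\end{MainTheorem}

\begin{MainTheorem}[\cite{HK25}]\label{thm:D}
Let $n\ge3$, and let $\Psi:\Conv(\CC^n,\RR)\to\Conv(\CC^n,\RR)$ be a continuous, dually epi-translation-invariant valuation with $\Psi(f\circ\eta)=\Psi(f)\circ(\eta^*)^{-1}$ for all $f$ and all $\eta\in\SL(n,\CC)$. Then there is $c\in\RR$ with $\Psi(f)\equiv c$ for all $f$.
\end{MainTheorem}

Only the proof of Theorem~\ref{thm:C} quotes a result from valuation theory, namely McMullen's polynomiality theorem for convex bodies.

\section{Background material}

We need only standard facts on convexity, for which we refer to \cite{RW98,Sch14}. The closed ball of radius $r$ about the origin is denoted by $B_r$, and $t_+=\max\{t,0\}$.

The topology of $\Conv(\RR^n,\RR)$ is metrizable, and a sequence converges in it if and only if it converges pointwise \cite[Thms.~7.17 and 7.58]{RW98}. For every $h\in\Conv(\RR^n,\RR)$ there are affine functions $\ell_1,\ell_2,\dots$ such that
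\begin{equation}\label{eq:approx}
\ell_i<h\ \text{ everywhere},\qquad \ell_1\vee\dots\vee\ell_k\to h\quad(k\to\infty).
\end{equation}
Indeed, take a dense sequence $(y_i)$ and subtract $1/i$ from an affine function supporting $h$ at $y_i$. Then $\sup_i\ell_i$ is a finite convex function, hence continuous, and it lies between $h(y_i)-1/i$ and $h(y_i)$ at $y_i$. So it equals $h$.

We call $f$ \emph{super-coercive} if $f(y)/|y|\to\infty$ as $|y|\to\infty$. For $f\in\Conv(\RR^n,\RR)$ and $\varepsilon>0$, the function $f+\varepsilon|\cdot|^2$ is super-coercive.

Finally, we say that a group $G$ of linear maps \emph{expels} a convex body $K$ if for every $r>0$ there is $\eta\in G$ with $\eta K\cap B_r=\emptyset$. In the next lemma, $\langle\cdot,\cdot\rangle$ is the standard inner product on $\RR^n$ or $\CC^n$, linear in the first argument.

\begin{lemma}\label{lem:shear}
Let $v\neq0$ and $\langle v,w\rangle=0$. The shears $\sigma_t(y)=y+t\langle y,w\rangle v$, $t\in\RR$, have determinant $1$ and form a group. This group expels every convex body on which $\langle\cdot,w\rangle$ has no zero.
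\end{lemma}

\begin{proof}
We have $\det\sigma_t=1+t\langle v,w\rangle=1$ and $\sigma_s\sigma_t=\sigma_{s+t}$. For $y$ in such a body $K$,
\[
|\sigma_t(y)|\ge|t|\,|v|\min_K|\langle\cdot,w\rangle|-\max_K|\cdot|,
\]
and the right-hand side tends to infinity with $|t|$.
\end{proof}

\section{Preparations}

The following theorem is the main tool of this note.

\begin{theorem}\label{thm:local}
Let $\mu:\Conv(\RR^n,\RR)\to\RR$ be a continuous, dually epi-translation-invariant valuation, and let $G\subseteq\GL(n,\RR)$ be a group with $\mu(f\circ\eta)=\mu(f)$ for all $f$ and all $\eta\in G$. Suppose that $G$ expels every convex body disjoint from a given set $E\subseteq\RR^n$. Then $\mu(f)=\mu(h)$ whenever $f=h$ on $E$.
\end{theorem}

\begin{proof}
We first show that
\begin{equation}\label{eq:cut}
\mu(f\vee\ell)=\mu(f)\quad\text{if $f$ is super-coercive, $\ell$ is affine, and $\ell<f$ on $E$.}
\end{equation}
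The set $K=\{f\le\ell\}$ is compact, convex and disjoint from $E$, and we may assume that it is non-empty. For $j\ge1$, choose $\eta_j\in G$ such that $K$ is disjoint from the ellipsoid $C_j=\eta_j^{-1}B_j$. Some affine function is negative on $K$ and positive on $C_j$, and a large multiple $m_j$ of it satisfies
\[
m_j\le f\ \text{ on }K,\qquad m_j\ge f\vee\ell\ \text{ on }C_j.
\]
Since $m_j\le f$ on $K$ and $\ell<f$ outside $K$, the minimum of $f\vee\ell$ and $f\vee m_j$ is $f$. The valuation identity therefore gives
\begin{equation}\label{eq:key}
\mu(f\vee\ell)-\mu(f)=\mu(f\vee\ell\vee m_j)-\mu(f\vee m_j).
\end{equation}
Let $g_j$ stand for either of the two functions on the right. Then $g_j=m_j$ on $C_j$, so the convex function $(g_j-m_j)\circ\eta_j^{-1}$ vanishes on $B_j$ and hence tends to $0$ as $j\to\infty$. By invariance and continuity,
\[
\mu(g_j)=\mu\big((g_j-m_j)\circ\eta_j^{-1}\big)\to\mu(0).
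\]
Thus the right-hand side of \eqref{eq:key} tends to $0$, which proves \eqref{eq:cut}.

Now let $f$ and $h$ be super-coercive and equal on $E$, and choose $\ell_i$ as in \eqref{eq:approx}. Each $\ell_i$ is smaller than $f$ on $E$, so applying \eqref{eq:cut} $k$ times yields
\[
\mu(f\vee\ell_1\vee\dots\vee\ell_k)=\mu(f).
\]
In the limit, $\mu(f\vee h)=\mu(f)$. By symmetry, $\mu(f\vee h)=\mu(h)$ as well. For general $f$ and $h$, add $\varepsilon|\cdot|^2$ to both and let $\varepsilon\to0^+$.
\end{proof}

\begin{remark}
The observation that functions vanishing on larger and larger balls tend to $0$ also underlies the compactness of supports in \cite{CLM20,Kno21}. In those papers it is combined with homogeneity, and here with the action of $G$.
\end{remark}

We next turn to functions of one variable. For $u\in\RR$, define the hinge function
\[
k_u(s)=(s-u)_+\quad\text{if }u\ge0,\qquad k_u(s)=(u-s)_+\quad\text{if }u<0.
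\]
Then $k_u(0)=0$, and $k_u$ differs from $p_u(s)=(s-u)_+$ by an affine function. The next lemma is essentially part of \cite[Cor.~6]{CLM20}, and we include a direct proof.

\begin{lemma}\label{lem:oneD}
Let $\mu:\Conv(\RR,\RR)\to\RR$ be a continuous, dually epi-translation-invariant valuation with $\mu(0)=0$, and put $\zeta(u)=\mu(k_u)=\mu(p_u)$. Then $\mu(ak_u)=a\zeta(u)$ for $a\ge0$, the function $\zeta$ is continuous with compact support, and $\zeta$ determines $\mu$.
\end{lemma}

\begin{proof}
Suppose that $\varphi\in\Conv(\RR,\RR)$ agrees with an affine function $\ell$ on $[u,\infty)$, and let $a\ge0$. The functions $\varphi-\ell$ and $ap_u$ are non-negative, and at each point at least one of them vanishes. So their minimum is $0$ and their maximum is their sum, whence
\begin{equation}\label{eq:add}
\mu(\varphi+ap_u)=\mu(\varphi)+\mu(ap_u).
\end{equation}
Taking $\varphi=bp_u$ with $b\ge0$, we see that the continuous function $a\mapsto\mu(ap_u)$ is additive. Hence $\mu(ak_u)=\mu(ap_u)=a\zeta(u)$.

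Every piecewise affine convex function has the form $\ell+\sum_i a_ip_{u_i}$ with $\ell$ affine, $a_i\ge0$ and $u_1<\dots<u_N$. Adding the terms from left to right, \eqref{eq:add} shows that $\mu$ takes the value $\sum_ia_i\zeta(u_i)$ on it. These functions are dense by \eqref{eq:approx}, so $\zeta$ determines $\mu$.

The function $\zeta$ is continuous because $u\mapsto p_u$ is. If there were $u_j$ with $|u_j|\to\infty$ and $\zeta(u_j)\ne0$, then the functions $k_{u_j}/|\zeta(u_j)|$ would tend to $0$ while $\mu$ takes the values $\pm1$ on them. This contradicts continuity.
\end{proof}

\begin{lemma}\label{lem:examples}
If $\nu$ is admissible, then
\[
\mu_\nu(\varphi)=\int_{\RR\setminus\{0\}}\frac{\varphi(s)-\varphi(0)}{s^2}\,d\nu(s)
\]
defines a continuous, dually epi-translation-invariant valuation $\Conv(\RR,\RR)\to\RR$.
\end{lemma}

\begin{proof}
Let $\nu$ be supported in $[-r,r]$, $r>0$. By convexity, for $0<|s|\le r$ the quotient $(\varphi(s)-\varphi(0))/s$ lies between its values at $-r$ and $r$. So the integrand is bounded in absolute value by $M|s|^{-1}$, where $M$ can be chosen uniformly along a convergent sequence of functions $\varphi$. Hence $\mu_\nu$ is finite, and it is continuous by dominated convergence. Since $\mu_\nu$ is additive and $\varphi\vee\psi+\varphi\wedge\psi=\varphi+\psi$, it is a valuation. It vanishes on affine functions because $\int_{\RR\setminus\{0\}} s^{-1}d\nu(s)=0$.
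\end{proof}

\section{Proof of the main results}

For $f\in\Conv(\RR^n,\RR)$ and $x\in\RR^n$, define $f_x\in\Conv(\RR,\RR)$ by $f_x(s)=f(sx)$. With this notation, \eqref{eq:A} reads $\Psi(f)[x]=c+\mu_\nu(f_x)$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
A map of the form \eqref{eq:A} is a continuous, dually epi-translation-invariant valuation by Lemma~\ref{lem:examples}. Its values are convex because $\nu\ge0$, and it is equivariant because $(f\circ\eta)_x=f_{\eta x}$. Conversely, let $\Psi$ have these properties.

\smallskip
\emph{Step 1: Reduction to a line.}
The valuation $f\mapsto\Psi(f)[e_1]$ is invariant under the stabilizer $G$ of $e_1$ in $\SL(n,\RR)$. If a convex body $K$ misses $\RR e_1$, then its orthogonal projection onto $e_1^\perp$ misses the origin, so there is $w\perp e_1$ with $\langle\cdot,w\rangle>0$ on $K$. The shears of Lemma~\ref{lem:shear} with $v=e_1$ lie in $G$ and expel $K$. By Theorem~\ref{thm:local}, $\Psi(f)[e_1]$ depends only on the restriction of $f$ to $\RR e_1$.

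Let $\lambda(y)=\langle y,e_1\rangle$ and $c=\Psi(0)[e_1]$. Then $\mu(\varphi)=\Psi(\varphi\circ\lambda)[e_1]-c$, $\varphi\in\Conv(\RR,\RR)$, satisfies the assumptions of Lemma~\ref{lem:oneD}. Given $x\ne0$, choose $\eta\in\SL(n,\RR)$ with $\eta e_1=x$. As $f\circ\eta$ and $f_x\circ\lambda$ agree on $\RR e_1$,
\begin{equation}\label{eq:line}
\Psi(f)[x]=\Psi(f\circ\eta)[e_1]=c+\mu(f_x).
\end{equation}
By continuity in $x$, the identity $\Psi(f)[x]=c+\mu(f_x)$ also holds at $x=0$. It remains to show that $\mu=\mu_\nu$ for some admissible $\nu$.

\smallskip
\emph{Step 2: The function $\zeta(u)=\mu(k_u)$ is convex on $(0,\infty)$ and on $(-\infty,0)$.}
Take $f=(\lambda-1)_+$ and consider the convex function $q(t)=\Psi(f)[te_1]-c$. For $u\ne0$ and $x=e_1/u$, we have $f_x=k_u/|u|$. So \eqref{eq:line} and Lemma~\ref{lem:oneD} give
\[
\zeta(u)=|u|\,q(1/u).
\]
Now $q$ is a supremum of affine functions $t\mapsto a+bt$. Hence $\zeta$ is the supremum of the functions $u\mapsto a|u|+b\operatorname{sgn}u$, which are affine on each of the two half-lines.

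\smallskip
\emph{Step 3: The measure.}
Let $\rho\ge0$ be the second derivative of $\zeta$ on $\RR\setminus\{0\}$, that is, the Lebesgue--Stieltjes measure of the right derivative $\zeta'$ on each half-line. Since $\zeta$ has compact support, $\rho$ is concentrated on a bounded set, and $\zeta'(t)=-\rho((t,\infty))$ for $t>0$, while $\zeta'(t)=\rho((-\infty,t])$ for $t<0$. Integrating over $t>u$ if $u>0$, and over $t<u$ if $u<0$, we obtain
\begin{equation}\label{eq:rho}
\zeta(u)=\int k_u\,d\rho,\qquad u\neq0.
\end{equation}
Let $u\to0$ from either side. Monotone convergence and the continuity of $\zeta$ yield
\[
\int s_+\,d\rho(s)=\zeta(0)=\int(-s)_+\,d\rho(s).
\]
Thus \eqref{eq:rho} also holds for $u=0$, and $\int|s|\,d\rho(s)<\infty$ and $\int s\,d\rho(s)=0$. Consequently, the measure $d\nu(s)=s^2d\rho(s)$, with $\nu(\{0\})=0$, is admissible. Since $k_u(0)=0$, equation \eqref{eq:rho} says that $\mu(k_u)=\mu_\nu(k_u)$ for all $u$. Lemmas~\ref{lem:oneD} and~\ref{lem:examples} now give $\mu=\mu_\nu$.
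\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:B} and~\ref{thm:D}]
Let $n\ge3$. We treat $\RR^n$ and $\CC^n\cong\RR^{2n}$ together, writing $\eta^*=\eta^T$ in the real case. Constant maps clearly have the required properties. Conversely, let $\Psi$ be given and fix $x$. The valuation $f\mapsto\Psi(f)[x]$ is invariant under the group $G$ of all $\eta$ with $\det\eta=1$ and $\eta^*x=x$.

If a convex body $K$ misses the origin, there is $w$ with $\operatorname{Re}\langle\cdot,w\rangle>0$ on $K$. As $n\ge3$, some $v\ne0$ is orthogonal to both $w$ and $x$. The shears of Lemma~\ref{lem:shear} expel $K$, and they lie in $G$ because $\sigma_t^*x=x+t\langle x,v\rangle w=x$. By Theorem~\ref{thm:local} with $E=\{0\}$, we may replace $f$ by the constant function $f(0)$, so $\Psi(f)[x]=\Psi(0)[x]$. Finally, $\Psi(0)$ is continuous and invariant under a group acting transitively on the non-zero vectors, so it is constant.

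For $n=2$, we argue as in \cite{HK25}. Since $\eta^{-T}\vartheta^{-1}=\vartheta^{-1}\eta$ for $\eta\in\SL(2,\RR)$, the map $\Psi$ is contravariant if and only if $\Phi(f)=\Psi(f)\circ\vartheta^{-1}$ is equivariant, and Theorem~\ref{thm:A} applies.
\end{proof}

\begin{remark}
Taking maxima also gives a quick proof of the restriction formula in \cite[Thm.~3.1]{HK25}. Let $\mu$ be continuous, and suppose that $\mu(f)$ depends only on the values of $f$ in arbitrarily small neighborhoods of a set $A$. By \cite[Prop.~6.3]{Kno21}, this holds if $\mu$ is a dually epi-translation-invariant valuation with support in $A$. If $f=h$ on $A$ and $\varepsilon>0$, then $f\vee(h-\varepsilon)=f$ near $A$. Letting $\varepsilon\to0^+$ gives $\mu(f\vee h)=\mu(f)$, and so $\mu(f)=\mu(h)$ by symmetry.
\end{remark}

\section{Extension to $\ConvO(\RR^n)$ -- proof of Theorem~\ref{thm:C}}

As in \cite{HK25}, we pass to convex bodies in $\RR^{n+1}$ and dissect them. The extension theorem for valuations used there (see \cite{KU24}) is replaced by interpolation of polynomials, in the spirit of \cite[Sec.~4]{Kno21}. We need two known facts.
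\begin{enumerate}
\item[(a)] If $g_j\to g$ in $\ConvO(\RR^n)$, then $g\le\liminf_j g_j$ pointwise, and $g_j\to g$ uniformly on compact subsets of the interior of $\{g<\infty\}$ \cite[Prop.~7.2, Thm.~7.17]{RW98}.
\item[(b)] If $Z:\mathcal{K}^m\to\RR$ is a continuous, translation-invariant valuation and $K\in\mathcal{K}^m$, then $Z(tK)$ is a polynomial in $t\ge0$ of degree at most $m$ (McMullen \cite{McM77}; see also \cite[Sec.~6.3]{Sch14}).
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
For $K\in\mathcal{K}^{n+1}$, let $g_K(y)=\max\{\langle p,y\rangle-r:(p,r)\in K\}$. This is the support function of $K$ evaluated at $(y,-1)$. Thus $K\mapsto g_K$ is continuous, $g_{tK}=tg_K$ for $t\ge0$, and translating $K$ adds an affine function to $g_K$. Moreover, $g_{K\cup L}=g_K\vee g_L$ and $g_{K\cap L}=g_K\wedge g_L$ whenever $K\cup L$ is convex. For fixed $x\in\RR^n$, it follows that $Z(K)=\Psi(g_K)[x]$ is a translation-invariant valuation with values in $(-\infty,\infty]$.

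Suppose that $Z(K)=\infty$. If a hyperplane cuts $K$ into two bodies, the valuation identity shows that $Z$ is infinite on one of them. Halving the width in each coordinate direction in turn, we find bodies $K_j$ that shrink to a point and satisfy $Z(K_j)=\infty$. But $g_{K_j}$ tends to an affine function, so $Z(K_j)\to\Psi(0)[x]<\infty$ by (a), a contradiction. As $x$ was arbitrary, every $\Psi(g_K)$ is finite, and then $Z$ is continuous by (a).

Now let $f\in\Conv(\RR^n,\RR)$. By \eqref{eq:approx}, there are polytopes $P_j$ with $g_{P_j}\to f$. By (b), the functions $t\mapsto\Psi(tg_{P_j})[x]$ are polynomials of degree at most $n+1$. Since $\Psi(tf)\to\Psi(0)$ as $t\to0^+$, (a) provides $\tau>0$ such that $\Psi(tf)$ is finite on $x+B_1$ for $0\le t\le\tau$. Again by (a), the polynomials have a finite limit at each $t\in[0,\tau]$. By Lagrange interpolation, they also have a finite limit at $t=1$. Hence $\Psi(f)[x]\le\liminf_j\Psi(g_{P_j})[x]<\infty$.

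If $\Psi$ is $\SL(n,\RR)$-equivariant or contravariant, then $\Psi(0)$ is constant on $\RR^n\setminus\{0\}$. Being finite near the origin, it is finite everywhere, and the last assertion follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CLM20}
A.~Colesanti, M.~Ludwig, and F.~Mussnig, \emph{A homogeneous decomposition theorem for valuations on convex functions}, J. Funct. Anal. \textbf{279} (2020), 108573. Numbering as in arXiv:1908.10724.

\bibitem{HK23}
G.~C. Hofst\"atter and J.~Knoerr, \emph{Equivariant endomorphisms of convex functions}, J. Funct. Anal. \textbf{285} (2023), 109922.

\bibitem{HK25}
G.~C. Hofst\"atter and J.~Knoerr, \emph{Equivariant valuations on convex functions}, Calc. Var. Partial Differential Equations \textbf{64} (2025), Paper No.~242. Numbering as in arXiv:2407.08304.

\bibitem{Kno21}
J.~Knoerr, \emph{The support of dually epi-translation invariant valuations on convex functions}, J. Funct. Anal. \textbf{281} (2021), 109059.

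\bibitem{KU24}
J.~Knoerr and J.~Ulivelli, \emph{Polynomial valuations on convex functions and their maximal extensions}, arXiv:2408.06946.

\bibitem{Lud02}
M.~Ludwig, \emph{Projection bodies and valuations}, Adv. Math. \textbf{172} (2002), 158--168.

\bibitem{Lud05}
M.~Ludwig, \emph{Minkowski valuations}, Trans. Amer. Math. Soc. \textbf{357} (2005), 4191--4213.

\bibitem{McM77}
P.~McMullen, \emph{Valuations and Euler-type relations on certain classes of convex polytopes}, Proc. London Math. Soc. (3) \textbf{35} (1977), 113--135.

\bibitem{RW98}
R.~T. Rockafellar and R.~J.-B. Wets, \emph{Variational Analysis}, Springer, Berlin, 1998.

\bibitem{Sch14}
R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, second expanded edition, Cambridge University Press, Cambridge, 2014.

\end{thebibliography}

\end{document}
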